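\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\ff}{{\mathcal F}}
\newcommand{\kk}{{\mathcal K}}
\DeclareMathOperator{\E}{\mathrm E}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cla}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}
\title{Pseudo partition-free families of sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of subsets of an $n$-set is $t$-pseudo partition-free if no member is the union of two members that share fewer than $t$ elements. For $t=1$ the maximum size of such a family was found by Kleitman when $n\equiv1\pmod 3$, and by Frankl and Kupavskii for the remaining $n\ge18$. For $t\ge2$ it was known when $n+t\equiv 2\pmod 3$ and $n\ge 23t+2$. We prove that for all $n\ge t\ge1$ the maximum equals $\max_k\big[\binom nk+\ldots+\binom n{2k-t}\big]$. We also find all extremal families when $t\ge2$ or $n\ge10$.
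\end{abstract}

\section{Introduction}
We write $[n]:=\{1,\ldots,n\}$ and $[a,b]:=\{a,\ldots,b\}$. A \underline{family} is a subset of the power set $2^{[n]}$. It is \underline{partition-free} if it does not contain two disjoint sets together with their union. Erd\H os asked how large such a family can be. In 1968 Kleitman gave the answer for one residue class of $n$ and conjectured it for the other two. Frankl and Kupavskii proved the conjecture for $n\ge18$.

\begin{thm}[Kleitman \cite{Kl}; Frankl and Kupavskii \cite{FK}]\label{old1}
Let $m=\lfloor n/3\rfloor$, and assume that $n=3m+1$ or $m\ge6$. Then every partition-free $\ff\subset2^{[n]}$ satisfies $|\ff|\le\sum_{j=m+1}^{2m+1}\binom nj$.
\end{thm}

The paper \cite{FK} also describes the extremal families, and it raises the question of what happens when the two sets are allowed to overlap.

\begin{defn}[\cite{FK}]
A family $\ff$ is \underline{$t$-pseudo partition-free} if there are no $A,B,C\in\ff$ with $A\cup B=C$ and $|A\cap B|<t$.
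\end{defn}

For $t=1$ these are the partition-free families. The sets $A,B,C$ need not be distinct, so every member has at least $t$ elements. Theorem~\ref{old1} uses the same convention, since otherwise one could add the empty set to an extremal family.

\medskip\noindent\textbf{Example 1. } For $k\ge t$ put $\kk(n,t,k):=\{A\subset[n]:k\le|A|\le2k-t\}$. Two members that share fewer than $t$ elements cover more than $2k-t$ elements, so this family is $t$-pseudo partition-free. We call an integer $k\ge t$ \underline{optimal} if it maximizes $|\kk(n,t,k)|$.
\medskip

The following result is given in \cite[Section 7]{FK}, with an outline of the proof.

\begin{thm}[Frankl and Kupavskii \cite{FK}]\label{old2}
If $n=3m-t+2$ and $1\le t\le m/8$, then no $t$-pseudo partition-free family in $2^{[n]}$ is larger than $\kk(n,t,m+1)$.
\end{thm}

Frankl and Kupavskii asked about the other two residue classes of $n+t$ and about larger $t$. We know of no later progress on these questions. Our main result answers both, and it contains Theorems~\ref{old1} and~\ref{old2}.

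\begin{thm}\label{main}
Let $n\ge t\ge1$, and let $\ff\subset2^{[n]}$ be $t$-pseudo partition-free. Then
\begin{equation}\label{eqmain}
|\ff|\le\max_{k\ge t}\ \sum_{j=k}^{2k-t}\binom nj.
\end{equation}
\end{thm}

By Example 1 the bound is always attained. The least $k\ge t$ with $\binom nk\ge\binom{n+1}{2k-t+2}$ is optimal, and for $t=1$ or $t\le n/7$ it equals $\lceil(n+t)/3\rceil$ (see Lemma~\ref{layers}). There are other extremal families. For $t=1$ the next two appear in \cite{FK}.

\medskip\noindent\textbf{Example 2. } For $x\in[n]$ put $\kk_x(n,t,k):=\{A\subset[n]:k\le|A\setminus\{x\}|\le2k-t\}$. This family is $t$-pseudo partition-free and has size $|\kk(n,t,k)|+\binom{n-1}{2k-t}-\binom{n-1}{k-1}$. For $3k=n+t$ the last two terms cancel.

\medskip\noindent\textbf{Example 3. } Let $t=1$, $n=3m$ and $x\in[n]$. Take the $m$-sets containing $x$, all sets with sizes in $[m+1,2m]$, and the $(2m+1)$-sets avoiding $x$. This family is partition-free and is as large as $\kk(n,1,m+1)$.

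\medskip\noindent\textbf{Example 4. } Let $t=2$ and $n=4$. Take two disjoint pairs and all four triples.

\begin{thm}\label{extremal}
Suppose that $t\ge2$ or $n\ge10$. Then equality holds in \eqref{eqmain} exactly for the following families:
\begin{itemize}
\item $\kk(n,t,k)$, where $k$ is optimal;
\item $\kk_x(n,t,k)$, where $k$ is optimal and $3k=n+t$;
\item the families from Examples 3 and 4.
\end{itemize}
\end{thm}

The proof takes a random maximal chain, as in Lubell's proof of Sperner's theorem \cite{L}, and conditions on the largest member of $\ff$ on it. This way of grouping chains comes from the work of Griggs, Li and Lu on forbidden subposets \cite{GLL,GL}. Inside the largest member we use the Erd\H os--Ko--Rado theorem and Katona's cycle method \cite{Ka}. For $t=1$ and $n=3m$ we also adapt the last step of the discharging argument of \cite{FK}.

Section 2 sets up the method and already gives \eqref{eqmain} for $t=1$ and $3\nmid n$. Section 3 treats $n\ge3t+2$, and Section 4, which is the hardest, treats $n\le3t+1$. The case $t=1$, $3\mid n$ behaves differently and is left to Section 5. Theorem~\ref{extremal} is proved in Section 6, and Section 7 contains some remarks.

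\section{Basic tools}
Throughout, $\ff\subset2^{[n]}$ is $t$-pseudo partition-free and $\ff^{(j)}:=\ff\cap\binom{[n]}j$. We put
$$s:=t-1,\qquad W_j:=\binom nj,\qquad S_k:=\sum_{j=k}^{2k-t}W_j,\qquad M:=\max_{k\ge t}S_k,$$
where $W_j=0$ unless $j$ is an integer in $[0,n]$. Since $W_j/W_{j-1}=(n-j+1)/j$, we have
\begin{equation}\label{geom}
2W_{j-1}\le W_j\quad\text{and}\quad\sum_{i<j}W_i<W_j\qquad\text{for }0\le j\le\frac{n+1}3.
\end{equation}
We use the Erd\H os--Ko--Rado theorem \cite{EKR,HM} in the following form. For $1\le d\le c/2$, an intersecting family of $d$-subsets of a $c$-set has at most $\frac dc\binom cd$ members. For $d<c/2$, equality holds only for a \underline{star}, that is, the family of all $d$-subsets containing a given element.

\begin{lem}\label{layers}
Let $k_0$ be the least $k\ge t$ with $\binom nk\ge\binom{n+1}{2k-t+2}$. Then $3k_0\ge n+t$ and
$$S_t<\ldots<S_{k_0}\ge S_{k_0+1}>\ldots>S_{n+1}=0.$$
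If $t=1$ or $t\le n/7$, then $k_0=\lceil(n+t)/3\rceil$ and $S_{k_0}>S_{k_0+1}$.
\end{lem}
\begin{proof}
Let $t\le k\le n$ and $c:=2k-s$. Then $S_{k+1}-S_k=W_c+W_{c+1}-W_k=\binom{n+1}{c+1}-\binom nk$. If $3k<n+t$, then $k<c\le n-k$, and this difference is positive. If $3k\ge n+t$, then $n-c<k<c$. As long as the ratio $\binom{n+1}{c+1}/\binom nk$ is nonzero, passing from $k$ to $k+1$ multiplies it by
$$\frac{n-c}{n-k}\cdot\frac{k+1}{c+2}\cdot\frac{n-c-1}{c+3}<1.$$
This proves the first part. For the second, take $k=\lceil(n+t)/3\rceil$ and $j:=n+t-2k\le(n+t)/3$. The assumption gives $W_{i-1}\le\frac8{13}W_i$ for $i\le j$. As $j\le k\le n-j$, we get $\binom{n+1}{2k-t+2}=W_{j-1}+W_{j-2}\le\frac{168}{169}W_j<W_k$.
\end{proof}

For $Y\subset[n]$ let $g_j(Y)$ be the proportion of $j$-subsets of $Y$ that belong to $\ff$, with $g_j(Y)=0$ if $Y$ has no $j$-subsets. Define
$$\Phi(Y):=\sum_jW_jg_j(Y).$$
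The \underline{top} of a maximal chain in $2^{[n]}$ is the largest member of $\ff$ on it, if there is one.

\begin{lem}\label{chain}
Take a uniformly random maximal chain in $2^Y$, and let $Z$ be its largest set that belongs to $\ff$ and has size at most $h$. Put $\Phi(Z):=0$ if there is no such set. Then $\sum_{j\le h}W_jg_j(Y)=\E\Phi(Z)$. In particular, $|\ff|$ is the expected value of $\Phi$ at the top of a random maximal chain in $2^{[n]}$.
\end{lem}
\begin{proof}
The left hand side is the expected sum of $W_{|A|}$ over the sets $A\in\ff$ on the chain with $|A|\le h$. All these sets lie in $Z$. The event $Z=C$ depends only on the sets of the chain of size at least $|C|$. Given this event, the part of the chain below $C$ is uniform, so the sum has conditional expectation $\Phi(C)$.
\end{proof}

Whenever a member $C\in\ff$ is fixed, we write
$$c:=|C|,\qquad g_j:=g_j(C),\qquad h:=\frac{c+s}2,\qquad U(c):=\sum_{h<j\le c}W_j,\qquad\varphi(c):=U(c)+\frac{c-h}cW_h.$$
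Order $C$ at random. If $i,j\le c$ and $c\le i+j\le c+s$, then the first $i$ and the last $j$ elements cannot both form members of $\ff$. Hence
\begin{equation}\label{pair}
g_i+g_j\le1\qquad\text{whenever }c\le i+j\le c+s.
\end{equation}
Pairing each size $j$, $h<j<c$, with $c+s-j$, and recalling that $g_i=0$ for $i\le s$, we obtain
\begin{equation}\label{local}
\Phi(C)\le U(c)+W_hg_h-\sum_{h<j<c}(W_j-W_{c+s-j})(1-g_j).
\end{equation}
If $h$ is an integer, then the sets $C\setminus A$ with $A\in\ff^{(h)}$, $A\subset C$, form an intersecting family. Thus $g_h\le(c-h)/c$.

We call $C$ \underline{full} if $g_j=1$ for $h<j\le c$, $g_j=0$ for $j<h$, and $g_h=(c-h)/c$ in case $h$ is an integer. A full member has $\Phi(C)=\varphi(c)$. The differences $W_j-W_{c+s-j}$ in \eqref{local} are nonnegative for $c+s\le n$ and positive for $c+s<n$. This proves the following.

\begin{lem}\label{small}
If $c+s\le n$, then $\Phi(C)\le\varphi(c)$. If $c+s<n$, then equality holds only when $C$ is full.
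\end{lem}

For $c=2k-t$ we have $\varphi(c)=S_k$. The next lemma covers the other parity.

\begin{lem}\label{even}
Let $c=2k-s\le n$, where $k\ge t$. If $3k\ge n+t$, then $\varphi(c)\le S_k$, with equality only for $3k=n+t$. If $3k<n+t$, then $\varphi(c)<S_{k+1}$, unless $t=1$ and $n=3k$.
\end{lem}
\begin{proof}
The first statement follows from
$$\varphi(c)-S_k=W_c-\frac kcW_k=\frac nc\Big[\binom{n-1}{c-1}-\binom{n-1}{k-1}\Big],$$
since $c>k$ and $(c-1)+(k-1)=3k-t-1$. In the second case $k<c\le n-k$, so $W_k\le W_c$. Put $d:=c-k=k-s$. Unless $s=0$ and $n=3k$, we have $n-c\ge d+1$, and therefore
$$\varphi(c)-S_{k+1}=\frac dcW_k-\frac{n-c}{c+1}W_c\le\Big(\frac dc-\frac{d+1}{c+1}\Big)W_c<0.$$
\end{proof}

Thus $\varphi(c)\le M$ for all $c\in[t,n]$, unless $t=1$ and $3\mid n$. For $t=1$ the condition $c+s\le n$ always holds, so Lemmas~\ref{chain}--\ref{even} prove \eqref{eqmain} for $t=1$ and $3\nmid n$.

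We call $C\in\ff$ \underline{good} if either $\Phi(C)<M$, or $\Phi(C)=M$ and $C$ is full. The next two sections prove the following statement. By Lemma~\ref{chain} it implies \eqref{eqmain} for $t\ge2$.

\begin{prop}\label{good}
Suppose that $t\ge2$, or that $t=1$, $n\ge5$ and $3\nmid n$. Then every member of $\ff$ is good.
\end{prop}

By Lemmas~\ref{small} and~\ref{even}, only the members with $c+s\ge n$ remain to be considered.

\section{The proof of Theorem~\ref{main} for $n\ge3t+2$}
Let $n\ge3t+2$ and $c+s\ge n$. By \eqref{pair} we have $g_j+g_{n-j}\le1$ for all $j$, so $\Phi(C)\le2^{n-1}$. Put $m:=\lfloor n/2\rfloor$. We have $W_{t+1}\le W_m$, and \eqref{geom} applies for $j\le t+1$. Hence
\begin{align*}
S_m&=2^{n-1}+W_m-\sum_{j\le t}W_j>2^{n-1}&&\text{if }n=2m+1,\\
S_m&=2^{n-1}+\frac12W_m-\sum_{j<t}W_j>2^{n-1}&&\text{if }n=2m.
\end{align*}
So $\Phi(C)<M$, which proves Proposition~\ref{good} in this range.

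\section{The proof of Theorem~\ref{main} for $n\le3t+1$}
In this section $s\ge1$ and $n\le3s+4$. We prove Proposition~\ref{good} by induction on the size of the member. Fix $C\in\ff$ with $c+s\ge n$, assume that all smaller members are good, and put
$$b:=c-s,\qquad R(c):=W_c+\sum_{j=t}^{c-1}\frac{c-j}cW_j.$$
The number $R(c)$ would be the value of $\Phi(C)$ if the members properly contained in $C$ were all subsets of size at least $t$ that avoid one given element. We give two conditions under which $C$ is good, and then show that one of them always holds.

\subsection*{Stage 1. Two sufficient conditions}

\begin{lem}\label{cycle}
If $b\le2$, or $c+s=n$, or $R(c)<M$, then $C$ is good.
\end{lem}
\begin{proof}
Place $C$ on a cycle at random. For $1\le d<b$ let $z_d$ be the number of arcs of length $d$ whose complement in $C$ belongs to $\ff$. Then $\Phi(C)=\E\Psi$, where
$$\Psi:=W_c+\frac1c\sum_{d=1}^{b-1}W_{c-d}z_d.$$
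Fix the cyclic order. If $d+e\ge b$, then each arc counted by $z_d$ meets each arc counted by $z_e$. This gives the standard inequality
\begin{equation}\label{arcs}
z_d+z_e\le d+e\qquad\text{if }b\le d+e\le c\text{ and }z_d,z_e>0.
\end{equation}
Indeed, one arc of length $e$ is disjoint from $c-d-e+1$ consecutive arcs of length $d$, so $z_e$ such arcs exclude at least $\min\{c,c-d-e+z_e\}$ arcs of length $d$.

For $b/2<e<b$ define
$$\theta_e:=\max_{e\le f<b}\min\{1,z_f/f\},\qquad\bar z_e:=e\theta_e,\qquad\bar z_{b-e}:=c-(s+e)\theta_e,$$
and put $\bar z_{b/2}:=b/2$ if $b$ is even. Note that $\bar z_d\ge d$ for $d\le b/2$. We claim that replacing every $z_d$ by $\bar z_d$ does not decrease $\Psi$.

First, $z_d\le\bar z_d$ for all $d\le c/2$. For $b/2\le d\le c/2$ this holds because \eqref{arcs} gives $z_d\le d$. Now let $d=b-e<b/2$, and let $f$ attain the maximum in the definition of $\theta_e$. Since $b\le2s+4$, we have $d\le s+1$, and so $b\le d+f\le c$. We may assume that $z_d,z_f>0$, and then
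$$z_d\le d+f-z_f\le d+f(1-\theta_e)\le d+(c-d)(1-\theta_e)=\bar z_d.$$

Next, suppose that $z_e>\bar z_e$ for some $e>c/2$. Then $z_e>e$, so $\theta_f=1$ for $b/2<f\le e$. With $d:=c-e$ this gives $\bar z_e=e$ and $\bar z_d\ge d$. By \eqref{arcs} we have $z_d+z_e\le c$, and thus $z_e-\bar z_e\le\bar z_d-z_d$. Also $W_{c-e}=W_d\le W_e=W_{c-d}$, since $d<e$ and $d+e\le n$. So the loss at $e$ is covered by the gain at $c-e$, and the claim follows. It says that
$$\Psi\le\varphi(c)+\frac1c\sum_{b/2<e<b}\theta_e\gamma_e,\qquad\text{where }\gamma_e:=eW_{c-e}-(s+e)W_{s+e}.$$
Observe that $\varphi(c)+\frac1c\sum_e\gamma_e=R(c)$.

The ratio $eW_{c-e}/((s+e)W_{s+e})$ is strictly increasing in $e$. Indeed, $e/(s+e)$ is strictly increasing. With $i=c-e$ and $j=s+e$, increasing $e$ by one multiplies $W_i/W_j$ by $\frac i{n-j}\cdot\frac{j+1}{n-i+1}$, which is at least $1$ because $i+j\ge n$. So the $\gamma_e$ are negative up to some point and nonnegative afterwards. Let $\theta$ be the value of $\theta_e$ at the first $e$ with $\gamma_e\ge0$, and let $\theta:=0$ if there is no such $e$. Since $\theta_e$ is nonincreasing, $\theta_e\gamma_e\le\theta\gamma_e$ for every $e$. Therefore
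$$\Psi\le(1-\theta)\varphi(c)+\theta R(c).$$
If $b\le2$ or $c+s=n$, then no $\gamma_e$ is nonnegative, and $\theta=0$. So under each of our assumptions $\Psi\le M$. Equality forces $\theta=0$ and $\varphi(c)=M$, and then $\theta_e=0$ for all $e$.

Consequently $\Phi(C)\le M$. If $\Phi(C)=M$, then equality holds for every cyclic order, so $g_j=0$ for $j<h$. Together with $\Phi(C)=\varphi(c)$ and $g_h\le(c-h)/c$, this shows that $C$ is full.
\end{proof}

From now on we assume that $b\ge3$ and $c+s>n$. It is convenient to shift the indices. Put
$$w_i:=W_{s+i},\qquad Q_l:=w_1+\ldots+w_l,\qquad p:=\max\{2,n-2s\}.$$
Then $w_i=w_{p-i}$ for $0<i<p$, the sequence $w_i$ is nonincreasing for $i\ge p/2$, and
\begin{equation}\label{block}
w_a+\ldots+w_{2a-1}=S_{s+a}\le M\qquad\text{for all }a\ge1.
\end{equation}

\begin{cla}\label{sums}
We have $Q_{p+1}\le2M$, $Q_{2p+3}\le3M$, and $Q_l\le4M$ for all $l$.
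\end{cla}
\begin{proof}
We use the symmetry $w_i=w_{p-i}$. If $p=2a$, then $Q_{p+1}=S_{s+a}+S_{s+a+1}$. If $p=2a-1$, then $Q_{p+1}\le Q_{p-1}+2w_p=2S_{s+a}$. This gives the first bound, and \eqref{block} with $a=p+2$ gives the second.

Let $T_a:=\sum_{i\ge a}w_i$. The ratios $w_{i+1}/w_i$ are nonincreasing where defined. Hence so are $T_i/w_i$ and $T_{i+1}/T_i=1-w_i/T_i$. Take the largest $a$ with $T_a\ge T_1/2$. Then $T_{2a}/T_a\le T_{a+1}/T_1<1/2$, and $M\ge T_a-T_{2a}\ge T_1/4$.
\end{proof}

The second condition uses the induction hypothesis.

\begin{lem}\label{twochains}
If $n\le3s$ and $2U(c)<M$, then $\Phi(C)<M$.
\end{lem}
\begin{proof}
Order $C$ at random, and let $A_j$ and $B_j$ consist of the first and the last $j$ elements. Put $X:=\{j:A_j\in\ff\}$ and $Y:=\{j:B_j\in\ff\}$. No $i\in X$ and $j\in Y$ satisfy $c\le i+j\le c+s$. Let $x$ and $y$ be the largest elements of $X$ and $Y$ not exceeding $h$. By Lemma~\ref{chain}, $2\Phi(C)$ is the expectation of
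\begin{equation}\label{xi}
\Phi(A_x)+\Phi(B_y)+\sum_{j\in X,\,j>h}W_j+\sum_{j\in Y,\,j>h}W_j,
\end{equation}
where a term is omitted if $x$ or $y$ does not exist. If one of them does not exist, then \eqref{xi} is at most $M+2U(c)<2M$.

Suppose that both exist. Since $x+y\le c+s$, we must have $2t\le x+y<c\le n$. In particular $p=n-2s$, and
$$\Phi(A_x)+\Phi(B_y)\le\sum_{j=t}^xW_j+\sum_{j=n-y}^{n-t}W_j\le\sum_{j=t}^{n-t}W_j=Q_{p-1}.$$
Let $j\in Y$, $j>h$. Then $j+x>h+t>c$, because $c\le3s$. Hence $j+x\ge c+t$, and so $j\ge y+t+1\ge2t+1$. The same holds for $X$. By \eqref{geom} and $n\le3s$, each of the two sums in \eqref{xi} is at most
$$\sum_{j<n-2t}W_j<W_{n-2t}\le W_{s-1}=w_{p+1}\le w_p.$$
So \eqref{xi} is less than $Q_{p+1}\le2M$ in this case as well.
\end{proof}

\subsection*{Stage 2. One of the conditions holds}
What remains concerns binomial coefficients only.

\begin{cla}
If $n\ge3s+1$, then $R(c)<M$.
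\end{cla}
\begin{proof}
Put $V_j:=\binom{n-1}j$. We have $\frac{c-j}cW_j\le\frac{n-j}nW_j=V_j$ and $W_c=V_c+V_{n-c}\le V_c+V_{s-1}$. Therefore
$$R(c)\le2^{n-1}+V_{s-1}-\sum_{j\le s}V_j.$$
The inequalities \eqref{geom} hold for the $V_j$ with $j\le s$. If $n=2m+1$, then $S_{m+1}=2^{n-1}-\sum_{j<s}W_j$, and Pascal's rule gives
$$S_{m+1}-R(c)\ge V_s-\sum_{j<s}V_j>0.$$
If $n=2m$, then $S_m=2^{n-1}+V_m-\sum_{j\le s}W_j$, and
$$S_m-R(c)\ge V_m-V_{s-1}-\sum_{j<s}V_j>V_m-3V_{s-1}.$$
For $s=1$ we have $V_m\ge n-1\ge3V_0$. For $s\ge2$ an even $n\ge3s+1$ satisfies $2n\ge5s+5$, so $V_m\ge V_{s+1}\ge\frac32V_s\ge3V_{s-1}$.
\end{proof}

We may now assume that $n\le3s$. Put
$$D:=b-p\ge1,\qquad r:=\max\{0,D-p-4\}.$$

\begin{cla}\label{claR}
If $D=1$ or $t\ge2D+r-1$, then $R(c)<M$.
\end{cla}
\begin{proof}
We have $cw_b=(n-c+1)w_{b-1}\le(t-D)w_{b-1}$. Using $w_i=w_{p-i}$ for $0<i<p$, we get
\begin{equation}\label{cR}
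cR(c)\le\Big(b-\frac p2\Big)Q_{p-1}+\sum_{i=p}^{b-1}(b-i)w_i+(t-D)w_{b-1}.
\end{equation}
If $D=1$, then the right hand side equals $\frac{b+1}2Q_p+(t-\frac{b+1}2)w_p$. As $Q_p<Q_{p+1}\le2M$ and $b\ge3$, this is less than $(b+1)M+(t-2)M=cM$.

Let $D\ge2$, and define the nonincreasing sequence
$$\lambda_i:=\begin{cases}b-p/2&\text{for }i\le p+1,\\ D-2&\text{for }p+2\le i\le2p+3,\\ r&\text{for }i\ge2p+4.\end{cases}$$
Claim~\ref{sums} and summation by parts give
$$\sum_{i=1}^{b-1}\lambda_iw_i\le\Big(2\Big(b-\frac p2\Big)+(D-2)+r\Big)M=(b+2D+r-2)M.$$
For $p\le i\le b-1$ we have $\lambda_i\ge b-i$ and $w_i\ge w_{b-1}$. Moreover,
$$\sum_{i=p}^{b-1}\big(\lambda_i-(b-i)\big)=p+1+\binom{D-2-r}2+\binom r2\ge D+r.$$
For $r=0$ the last inequality follows from $\binom{D-2}2\ge D-3$. For $r>0$ we have $D=p+4+r$, and it follows from $\binom{p+2}2\ge p+4$ and $\binom r2\ge2r-3$. Substituting into \eqref{cR}, we obtain
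$$cR(c)\le(b+2D+r-2)M+(t-2D-r)w_{b-1}.$$
Since $0<w_{b-1}\le M$ and $t-2D-r+1\ge0$, the last term is less than $(t-2D-r+1)M$. Hence $cR(c)<(b+t-1)M=cM$.
\end{proof}

\begin{cla}\label{claU}
If $D\ge2$ and $t\le2D+r-2$, then $2U(c)<M$.
\end{cla}
\begin{proof}
Here $4\le b\le n-s\le2s$, so $s\ge2$ and $p\le s$. Put
$$a:=\lfloor b/2\rfloor+1\ge3,\qquad k:=s+a,\qquad\delta:=2a-1-p.$$
Then $U(c)=w_a+\ldots+w_b$ and $D\le\delta\le2a-3$. The assumption gives $t\le\max\{2\delta-2,3\delta-p-6\}$. If $t\le2\delta-2$, then $t\ge p+1=2a-\delta$ yields $3\delta\ge2a+2$, while $k\le2\delta+a-3$. If $t\le3\delta-p-6$, then $k\le4\delta-a-6$. So
$$\frac k\delta\le\max\Big\{2+\frac{a-3}{\lceil(2a+2)/3\rceil},\ 4-\frac{a+6}{2a-3}\Big\}.$$
The ratio $q:=w_a/w_{a-1}=(n-k+1)/k$ is at most $1-\delta/k$. This leads to the bounds in Table 1.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$a$&$3$&$4$&$5$&$6$&$\ge7$\\
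\hline
$k/\delta\le$&$2$&$9/4$&$5/2$&$8/3$&$7/2$\\
$q\le$&$1/2$&$5/9$&$3/5$&$5/8$&$5/7$\\
\hline
\end{tabular}

\smallskip Table 1
\end{center}
We have $w_{i+1}\le qw_i$ for $i\ge a$. Also, if $1\le l\le a-2$ and $w_{a+l}>0$, then
$$\frac{w_{a+l}}{w_{a+l-1}}\cdot\frac{w_{a-l}}{w_{a-l-1}}=\frac{(qk)^2-l^2}{k^2-l^2}\le q^2.$$
Consequently $w_{a-1-l}\ge q^{-2l-1}w_{a+l}$ for $0\le l\le a-2$. We combine these facts with \eqref{block}.

\smallskip\noindent$\mathbf{a=3.}$ Here $k\le2\delta\le6$, so $w_4/w_3=\frac{n-k}{k+1}\le\frac{k/2-1}{k+1}\le\frac27$. Thus $2U(c)\le\frac{14}5w_3<3w_3\le w_2+w_3\le M$.

\smallskip\noindent$\mathbf{a=4.}$ We have $2U(c)\le2w_4+4.5w_5$, while
$$M\ge\tfrac34(w_2+w_3)+\tfrac14(w_3+w_4+w_5)\ge2.05w_4+4.6w_5.$$

\noindent$\mathbf{a=5.}$ We have $M\ge w_3+w_4+w_5\ge\frac83w_5+4.6w_6>2w_5+5w_6\ge2U(c)$.

\smallskip\noindent$\mathbf{a=6.}$ We have $M\ge w_4+\ldots+w_7\ge2.6w_6+5w_7>2w_6+\frac{16}3w_7\ge2U(c)$.

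\smallskip\noindent$\mathbf{a\ge7.}$ We have $2U(c)\le2w_a+2w_{a+1}+7w_{a+2}$. Since $2(a-3)-1\ge a$,
$$M\ge w_{a-3}+\ldots+w_a\ge2.4w_a+2.7w_{a+1}+5.3w_{a+2}.$$
As $w_a\ge1.4w_{a+1}\ge1.96w_{a+2}$ and $w_a>0$, we get $M-2U(c)\ge0.4w_a+0.7w_{a+1}-1.7w_{a+2}>0$.
\end{proof}

By the last three claims, Lemma~\ref{cycle} or Lemma~\ref{twochains} applies to $C$. This completes the induction and proves Proposition~\ref{good}.

\section{The proof of Theorem~\ref{main} for $t=1$ and $n=3m$}
Here $M=S_{m+1}$, and $\varphi(2m)$ is slightly larger than $M$. We make up for this with a correction term of nonpositive mean. For $m=1$, Lemmas~\ref{chain} and~\ref{small} give $|\ff|\le9/2<M+1$, so assume that $m\ge2$. Put $\omega:=W_{m-1}=W_{2m+1}$. Then $\omega\ge n$ and
$$W_{m-2}=\frac{m-1}{2m+2}\,\omega,\qquad W_m=W_{2m}=\frac{2m+1}m\,\omega,\qquad W_{m+1}=\frac{4m+2}{m+1}\,\omega.$$
Generate the random chain by a random order of $[n]$. Let $A$ be the first $m$ elements, $A'$ the next $m$ elements, and $B$ the first $2m+1$ elements. Let $\alpha$, $\alpha^*$ and $\beta$ be the indicators of the events $\{A\in\ff\}$, $\{A\in\ff,\,A'\notin\ff\}$ and $\{B\in\ff\}$. Define
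$$L:=\frac{2m+1}m\,\alpha^*-(1-\beta)-\frac74\beta(\alpha+\alpha^*).$$
The proof of the next lemma uses the four positions of an $m$-arc in a $(2m+1)$-arc and the boundary count from step 10 of \cite[Section 5]{FK}.

\begin{lem}\label{corr}
We have $\E L\le0$.
\end{lem}
\begin{proof}
Identify $[n]$ with $\mathbb Z_n$ at random, and put $A_x:=[x,x+m-1]$ and $B_x:=[x,x+2m]$. The set
$$I:=\{x:A_x\in\ff,\ A_{x+m}\notin\ff\}$$
meets each triple $\{x,x+m,x+2m\}$ at most once, so $|I|\le m$. Define the \underline{cost} of $x$ to be $1$ if $B_x\notin\ff$, and otherwise to be
$$\mathbf 1_I(x)+\tfrac34\mathbf 1_I(x+1)+\tfrac34\mathbf 1_I(x+m)+\mathbf 1_I(x+m+1).$$
Both $(A_x,A_{x+m},B_x)$ and $(A_{x+1},A_{x+m+1},B_x)$ are distributed as $(A,A',B)$. So the first two terms contribute $\frac74\E\beta\alpha^*$ to the expected cost of $x$, and the last two at most $\frac74\E\beta\alpha$. If $\Gamma$ denotes the total cost, then
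\begin{equation}\label{cost}
n\E L\le\E\Big[\frac{2m+1}m|I|-\Gamma\Big].
\end{equation}
As $|I|\le m$, it is enough to show that $\Gamma\ge2|I|+1$ whenever $I\ne\emptyset$.

Let $J:=I\cup(I-m)$, so that $|J|=2|I|\le2m$. The cost of $x$ is at least $1$ if both $x$ and $x+1$ lie in $J$, and at least $3/4$ if exactly one does. If $J$ consists of $l\ge2$ maximal arcs, then $\Gamma\ge|J|-l+\frac34\cdot2l\ge|J|+1$. Suppose that $J$ is a single arc, from $u$ to $v$. Since $|J|\le2m$, neither $u-m$ nor $v+m$ lies in $J$. It follows that $u+m\in I$ and $v\in I$. Hence $u-1$ and $v$ each have cost at least $1$, and again $\Gamma\ge|J|+1$.
\end{proof}

Let $Z$ be the top of the chain. For $m\ge3$, the bound \eqref{eqmain} follows by averaging the next claim and applying Lemmas~\ref{chain} and~\ref{corr}.

\begin{cla}\label{cond}
Let $m\ge3$. For every possible value of $Z$, including the case where there is no top,
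\begin{equation}\label{eqcond}
\Phi(Z)-M\le\omega\E[L\mid Z].
\end{equation}
\end{cla}
\begin{proof}
Write $c=|Z|$ and $g_j=g_j(Z)$. We distinguish four cases.

\smallskip\noindent\textbf{a) There is no top, or $c\le2m-1$.} Then $\beta=0$ and $L\ge-1$. Lemmas~\ref{layers}, \ref{small} and~\ref{even} give $\Phi(Z)\le S_m=M-\omega$, with equality only if $c=2m-1$ and $Z$ is full.

\smallskip\noindent\textbf{b) $c=2m$.} Then $\beta=0$, and $\alpha^*=\alpha$ because $A\cup A'=Z\in\ff$. So the right hand side of \eqref{eqcond} is $W_mg_m-\omega$. Since $U(2m)=M-\omega$, the claim follows from \eqref{local}. Equality requires $g_j=1$ for $m<j\le2m$, and hence $g_j=0$ for $j<m$.

\smallskip\noindent\textbf{c) $c=2m+1$.} Then $\beta=1$. Let $u$ be the conditional probability that $A,A'\in\ff$. We have $1-g_{2m}\ge u$ and $1-g_{m+1}\ge g_m$, so \eqref{local} gives
$$\Phi(Z)-M\le-(W_{m+1}-W_m)g_m-(W_m-n)u.$$
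On the other hand, $\omega\E[L\mid Z]=W_m(g_m-u)-\frac74\omega(2g_m-u)$. So the right hand side of \eqref{eqcond} minus the left hand side is at least
\begin{equation}\label{slack}
\Big(W_{m+1}-\frac72\omega\Big)g_m+\Big(\frac74\omega-n\Big)u.
\end{equation}
This is nonnegative for $m\ge3$. For $m\ge4$, equality in \eqref{eqcond} forces $g_m=u=0$. Then $\Phi(Z)=M$, and $Z$ is full.

\smallskip\noindent\textbf{d) $c\ge2m+2$.} The definition of $L$ shows that $L\ge-1-\frac34\alpha$ always. We have $\varphi(2m+2)=M+W_{m-2}-\frac12W_{m+1}=M-\frac32\omega$, and $W_{m+2}-W_m\ge W_{m+1}-W_m\ge\omega$. So for $c=2m+2$, the inequalities \eqref{pair} and \eqref{local} give $\Phi(Z)-M\le-\frac32\omega-\omega g_m$. For $c\ge2m+3$,
$$\Phi(Z)\le\varphi(c)\le S_{m+2}=M-W_{m+1}+W_{m-2}+W_{m-3}<M-2\omega.$$
In both cases \eqref{eqcond} is strict.
\end{proof}

Finally, let $m=2$, so that $M=41$. If $[6]\in\ff$, then $|\ff|=\Phi([6])\le\varphi(6)=32$. Otherwise only cases a), b) and c) occur, and the first two are unchanged. In c) the expression \eqref{slack} equals $\frac92u-g_2$, which is at least $-\frac12$ because $u\ge\max\{0,2g_2-1\}$. Thus $|\ff|\le M+\frac12$, and $|\ff|$ is an integer. The proof of Theorem~\ref{main} is complete.

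\section{The proof of Theorem~\ref{extremal}}
The listed families have size $M$. Conversely, suppose that $|\ff|=M$. The \underline{pattern} of a maximal chain is the set of sizes of the members of $\ff$ on it.

\medskip\noindent\textsc{Case 1: $t\ge2$ or $3\nmid n$.}
By Lemma~\ref{chain} and Proposition~\ref{good}, every maximal chain has a top, and every top $C$ is full with $\varphi(|C|)=M$.

Suppose first that $|C|+t$ is even for every top $C$. Then every pattern is $[k,2k-t]$ for an optimal $k$. Two different intervals of this form differ in at least two elements, while one can pass between any two maximal chains by changing one set at a time. So all patterns coincide, and $\ff=\kk(n,t,k)$.

Now suppose that some top has size $c=2k-s$. By Lemmas~\ref{layers} and~\ref{even}, we have $3k=n+t$ and $k=k_0$, and the only possible patterns are
$$[k,c-1],\qquad[k,c],\qquad[k+1,c],\qquad[k+1,c+1].$$
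The last one requires $k+1$ to be optimal as well. Each $c$-set $Y$ is therefore of one of three types:
\begin{itemize}
\item[(i)] $Y\notin\ff$, and all $k$-subsets of $Y$ are in $\ff$;
\item[(ii)] $Y$ is a full member of $\ff$;
\item[(iii)] $Y$ lies in a member of $\ff^{(c+1)}$, and no $k$-subset of $Y$ is in $\ff$.
\end{itemize}
Type (ii) does occur. If $\ff^{(k)}$ consists of all $k$-sets avoiding some $x$, then the $c$-sets avoiding $x$ have type (i) and $\ff^{(c+1)}=\emptyset$. In that case $\ff$ is contained in $\kk_x(n,t,k)$, and hence equal to it. We show that this always happens, apart from Example 4.

\smallskip\noindent\textbf{a) $t=1$.} Here $n+1=3k$ and $c=2k$, and Lemma~\ref{layers} excludes type (iii). A full $2k$-set contains exactly one member of $\ff$ from each pair of complementary $k$-subsets. Let $\mathcal G\subset\binom{[n+1]}k$ consist of the $k$-subsets of $[n]$ missing from $\ff$ and of the sets $[n+1]\setminus Y$ with $Y$ of type (i). Every partition of $[n+1]$ into three $k$-sets has exactly one part in $\mathcal G$. So $\mathcal G$ is intersecting and has size $\frac13\binom{3k}k$, which makes it a star. Its center $x$ is not $n+1$, since type (ii) occurs. Thus $\ff^{(k)}$ has the required form.

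\smallskip\noindent\textbf{b) $k>t\ge2$.} Let $Y$ have type (ii). Since $c-k<c/2$, the equality case of the Erd\H os--Ko--Rado theorem gives an $x\in Y$ such that the $k$-subsets of $Y$ missing from $\ff$ are exactly those containing $x$. Let $Y'$ be a $c$-set with $x\in Y'$ and $|Y\cap Y'|=c-1\ge k+1$. The set $Y\cap Y'$ contains both present and missing $k$-sets, and $x$ is the only common element of the missing ones. So $Y'$ has type (ii), with the same $x$. Repeating this step, we reach every $c$-set containing $x$, and $\ff^{(k)}$ has the required form.

\smallskip\noindent\textbf{c) $k=t\ge2$.} Then $n=2t$. As $k$ is optimal, $\binom{2t}t\ge\binom{2t+1}{t+2}$, that is, $(t+1)(t+2)\ge t(2t+1)$. Hence $t=2$ and $n=4$. Here $S_3<S_2$, so type (iii) does not occur, and each triple spans three edges or one edge of the graph $\ff^{(2)}$. Such a graph is a disjoint union of at most two cliques. Since type (ii) occurs, it is a triangle or a pair of disjoint edges. These give $\kk_x(4,2,2)$ and Example 4.

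\medskip\noindent\textsc{Case 2: $t=1$ and $n=3m$, $m\ge4$.}
Now $\E L=0$, and \eqref{eqcond} always holds with equality. By the proof of Claim~\ref{cond}, the only possible patterns are
$$[m,2m-1],\qquad[m,2m],\qquad[m+1,2m],\qquad[m+1,2m+1].$$
In particular, no member of $\ff^{(2m+1)}$ contains a member of $\ff^{(m)}$.

Suppose that some $2m$-set is missing from $\ff$. Then all its $m$-subsets are in $\ff$. Every $(2m+1)$-set contains one of them, so $\beta=0$ always. As $\E\alpha^*=\E|I|/n\le1/3$, we get $\E L\le\frac{2m+1}{3m}-1<0$, a contradiction.

So all $2m$-sets are in $\ff$, and $\ff^{(m)}$ is intersecting. Thus $|I|$ is simply the number of $m$-arcs in $\ff$. By \eqref{cost} and the bound on $\Gamma$, we have $|I|\in\{0,m\}$ for every cyclic order. Swapping two neighbors on the cycle changes only two $m$-arcs, so $|I|$ does not depend on the order. If $|I|=0$, then $\ff\subset\kk(n,1,m+1)$. If $|I|=m$, then $|\ff^{(m)}|=\frac13\binom nm$, so $\ff^{(m)}$ is a star and $\ff$ is contained in a family from Example 3. Since $|\ff|=M$, these inclusions are equalities. This proves Theorem~\ref{extremal}.

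\section{Discussion}
Theorem~\ref{main} shows exactly how far the formula in Theorem~\ref{old2} extends. Let $n=3m-t+2$ and $t\le m+1$. By Lemma~\ref{layers}, the family $\kk(n,t,m+1)$ is extremal if and only if
$$(n+1)m(m+1)\le(n-m)(n-m+1)(n-m+2).$$
For large $m$ the transition is at $t=(\tau+o(1))m$, where $\tau=0.675\ldots$ is the root of $(2-\tau)^3=3-\tau$.

Theorem~\ref{extremal} needs some restriction on $n$ when $t=1$. For instance, for $n=3$ the three singletons together with $[3]$ form an extremal family.

Two variants are not addressed here. One is the analogue for $t\ge2$ of the theorems of \cite{FK} on three cross partition-free families. The other arises when $A,B,C$ are required to be distinct. For $t=n$ it becomes the problem on union-free families studied by Kleitman \cite{Kl76}.

\end{document}
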